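\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eE}{\mathcal{E}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ha}{\widehat{a}}
\newcommand{\vin}{v^{\mathrm{in}}}
\newcommand{\scal}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!| #1 |\!|\!|}

\title{Weak universality of dynamical $\Phi^4_3$ with non-Gaussian noise:\\ an elementary proof}
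\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shen and Xu proved that three-dimensional phase coexistence models with an even polynomial potential and a symmetric, finitely dependent noise rescale to the dynamical $\Phi^4_3$ model near a pitchfork bifurcation. We give a short and self-contained proof. All moment bounds come from one summation lemma, based on the Marcinkiewicz--Zygmund inequality, and the equation is solved by one telescoping identity. No diagrams, chaos expansions, regularity structures or paraproducts are needed.
\end{abstract}

\section{Introduction} \label{sec:intro}

The dynamical $\Phi^4_3$ model is the formal equation
\begin{equation*}
\partial_t\Phi=\Delta\Phi-\lambda\Phi^3+\xi
\end{equation*}
on the torus $\T^3=(\R/\Z)^3$, with $\lambda>0$ and $\xi$ a space-time white noise. Its analogue in one dimension is classical, and in two dimensions Wick ordering gives it a meaning \cite{DPD03}. In three dimensions it was solved by regularity structures \cite{Hai14}, by paracontrolled calculus \cite{GIP15,CC18} and by the renormalisation group \cite{Kup16}; a short version of the deterministic step is in \cite{JP23}. The solution is defined as the limit of the solutions to
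\begin{equation} \label{eq:approx}
\partial_t\Phi_\eps=\Delta\Phi_\eps-\lambda\Phi_\eps^3+(C_\eps+\fm)\Phi_\eps+\xi_\eps ,
\end{equation}
where $\xi_\eps$ is $\xi$ mollified at scale $\eps$, and the divergent constant $C_\eps$ is recalled in \eqref{eq:standard_constant}. As $\fm$ runs through $\R$, the limits form the $\Phi^4_3(\lambda)$ family. They do not explode: if $\eta\in(-\frac23,-\frac12)$ and the initial datum is in $\cC^\eta$, then the solution is almost surely bounded in $\cC^\eta$ on bounded time intervals \cite{MW17,MoW20}.

Hairer and Xu \cite{HX18}, following the work of Hairer and Quastel on the KPZ equation \cite{HQ18}, showed that this family describes the large scales of the models
\begin{equation} \label{eq:micro}
\partial_t u=\Delta u-\eps V_\theta'(u)+\zeta
\end{equation}
when $V_\theta$ is an even polynomial and $\zeta$ is Gaussian. Shen and Xu \cite{SX18} removed the Gaussian assumption. The rescaled field $u_\eps(t,x)=\eps^{-1/2}u(t/\eps^2,x/\eps)$ solves
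\begin{equation} \label{eq:macro}
\partial_t u_\eps=\Delta u_\eps-\eps^{-3/2}V_\theta'(\eps^{1/2}u_\eps)+\zeta_\eps,
\qquad \zeta_\eps(t,x)=\eps^{-5/2}\zeta(t/\eps^2,x/\eps),
\end{equation}
and the difficulty is to bound high moments of polynomials of arbitrary degree in $\zeta_\eps$ without hypercontractivity. In \cite{SX18} these polynomials are expanded into non-Gaussian Wick products, and the resulting hypergraphs are checked against the criteria of \cite{HQ18,HS17,CS17}. The bounds are then inserted into the $\eps$-dependent regularity structure of \cite{HX18}.

Several general methods have appeared since. Chandra and Hairer \cite{CH16} bound renormalised models under cumulant assumptions. Duch \cite{Duc25} proves universality for a much larger class of equations with non-Gaussian noise, through flow equations for the multilinear kernels of an effective force and for all their joint cumulants. The spectral gap method \cite{LOTT24,HS24}, used for weak universality in \cite{KWX24,GT26}, avoids cumulants, but it needs a functional inequality which is not among the hypotheses of \cite{SX18}.

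The aim of this article is to prove the theorem of \cite{SX18} without any of these theories. For the moment bounds, we cut the heat kernel into compactly supported dyadic pieces and add the corresponding pieces of the linear solution one at a time. Each step changes a given stochastic object by a finitely dependent field, whose averages are controlled by the moment inequality for independent sums. One lemma (Lemma~\ref{lem:sum}) then covers every object, every degree and every moment. For the equation, we use a local cubic polynomial whose two lowest coefficients depend on the scale. Its change from one scale to the next is the five-term identity \eqref{eq:key}, which is estimated by Leibniz' rule. Apart from textbook facts, the only result we import is the non-explosion of the limit, and it serves only to remove a stopping time.

Many of the underlying ideas are borrowed. The closest work is that of Kupiainen \cite{Kup16} and Duch \cite{Duc25} (see also \cite{FeG26} for a hierarchical model). From them we take the scale-dependent effective force, and the principle that fluctuations gain from averaging, so that only means need renormalisation. Our ansatz \eqref{eq:ansatz} is the paracontrolled ansatz of \cite{GIP15,CC18} written with compactly supported kernels, and telescoping over scales is how reconstruction is proved in \cite{Hai14,OW19}. Subtracting the linear solution goes back to \cite{DPD03}. Keeping the derivatives of the nonlinearity unexpanded, and treating those of order at least four as an error, is taken from Furlan and Gubinelli \cite{FuG19}. Finite range decompositions are standard in the renormalisation group \cite{BGM04}, and concentration by finite range of dependence is standard in homogenisation \cite{AKM19}. Our contribution is to combine these ideas so that the hierarchies of kernels and cumulants disappear.

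We now state the assumptions, which are those of \cite{SX18}. Distances are measured with $|z|=|t|^{1/2}+|x|$, where $z=(t,x)$.

\begin{assumption} \label{ass:noise}
The random field $\zeta$ has the following properties.
\begin{enumerate}
\item It is stationary and continuous, $\zeta$ and $-\zeta$ have the same law, and $\zeta(0)$ has moments of all orders.
\item Its covariance $\varrho(z)=\E\,\zeta(0)\zeta(z)$ has integral $1$.
\item Its restrictions to two compact sets at distance at least $1$ are independent.
\end{enumerate}
\end{assumption}

Equation \eqref{eq:micro} is posed on $\R\times(\eps^{-1}\T)^3$, so its noise depends on $\eps$ through the period. This is left implicit in \cite{SX18}, and we understand it as in \cite{HX18}. That is, there is one field $\zeta$ on $\R\times\R^3$, and \eqref{eq:micro} is driven by a version on the torus which also satisfies Assumption~\ref{ass:noise}, and which has the law of $\zeta$ on any given ball once $\eps$ is small.

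Let $P$ be the heat kernel on $\R\times\R^3$ and let $\Psi=P*\zeta$ be the stationary solution of the linear equation on the whole space. The averaged potential is $\scal{V_\theta}(x)=\E V_\theta(x+\Psi(0))$.

\begin{assumption} \label{ass:potential}
$V_\theta$ is an even polynomial of degree at most $2m+2$, with coefficients smooth in $\theta$. Writing $\scal{V_\theta}'(x)=\sum_{j=0}^m\ha_j(\theta)x^{2j+1}$, we have
\begin{equation*}
\ha_1:=\ha_1(0)>0,\qquad \ha_0(0)=0,\qquad \ha_0':=\ha_0'(0)<0 .
\end{equation*}
\end{assumption}

Here is the result in brief. Theorem~\ref{th:limit} specifies the initial data and the topology.

\begin{thm} \label{th:loose}
Under Assumptions~\ref{ass:noise} and~\ref{ass:potential}, let $a=3\ha_1^2/(32\pi^2\ha_0')<0$. If $\theta=a\eps|\log\eps|+b\eps+o(\eps)$, then $u_\eps$ converges to a member of the $\Phi^4_3(\ha_1)$ family. Every member is obtained for some $b\in\R$.
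\end{thm}

Let us indicate why so little probability is needed. A parabolic box of size $1$ contains $\ell^{-5}$ boxes of size $\ell$, so averaging a centred field with range of dependence $\ell$ gains a factor $\ell^{5/2}$. The most singular nonlinear object in the problem has size $\ell^{-3/2}$ at scale $\ell$. Its fluctuations are therefore summable over scales, and so are those of all the other objects. This leaves the means. By symmetry only two of them can diverge, and both are absorbed by $\ha_0(\theta)$.

Section~\ref{sec:norms} introduces the norms and proves the averaging estimate. Section~\ref{sec:fixed} contains the deterministic argument. In Section~\ref{sec:bounds} we compute the renormalisation constants and prove the moment bounds, and in Section~\ref{sec:limit} we pass to the limit.

\section{Local norms and finitely dependent fields} \label{sec:norms}

We view functions on $\T^3$ as periodic functions on $\R^3$. We write $L=\partial_t-\Delta$, $\ell z=(\ell^2t,\ell x)$ and $\ell_j=2^{-j}$. The norm of $L^p(\Omega)$ is $\|\cdot\|_p$, and $\cC^\eta$ is the closure of the smooth functions in $B^\eta_{\infty,\infty}(\T^3)$. Implicit constants never depend on $\eps$ or on the scales.

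\subsection{Dyadic decomposition and local norms}

Fix a smooth $\chi:\R^4\to[0,1]$ which equals $1$ near the origin and is supported in $|z|\le\frac1{10}$. For $j\ge0$, set
\begin{equation*}
K_{\ge j}(z)=\chi(\ell_j^{-1}z)P(z),\qquad K_j=K_{\ge j}-K_{\ge j+1},\qquad K=K_{\ge0}.
\end{equation*}
Then $K_j(z)=\ell_j^{-3}K_0(\ell_j^{-1}z)$, and $K_0$ is smooth, compactly supported and zero for $t\le0$. Kernels act by convolution on what follows them: $AK_jB$ means $A\cdot(K_j*B)$.

Let $Q=(-1,0)\times(-1,1)^3$ and $Q_j(z)=z+\ell_jQ$. We measure smooth functions $g$ and distributions $A$ at scale $\ell_j$ by
\begin{equation*}
\|g\|_{j,z}=\|g(z+\ell_j\,\cdot)\|_{C^5(Q)},\qquad |A|_{j,z}=\|A(z+\ell_j\,\cdot)\|_{H^{-5}(Q)},
\end{equation*}
where $H^{-5}(Q)$ is the dual of the usual Sobolev space $H^5_0(Q)$. Both norms see only the past of $z$, and the second is a Hilbert norm.

\begin{lem} \label{lem:rules}
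Let $n\le j$.
\begin{enumerate}
\item[(a)] $\|gg'\|_{j,z}\lesssim\|g\|_{j,z}\|g'\|_{j,z}$, $\ |gA|_{j,z}\lesssim\|g\|_{j,z}|A|_{j,z}$, and $|A|_{j,z}\lesssim\ell_j^{-5}\int_{Q_j(z)}|A|$.
\item[(b)] $\|g\|_{j,z}\le\|g\|_{n,z}$ and $\|g-g(z)\|_{j,z}\lesssim(\ell_j/\ell_n)\|g\|_{n,z}$.
\item[(c)] $\|K_jA\|_{j,z}\lesssim\ell_j^2|A|_{j-1,z}$ and $\|K_j(gA)-gK_jA\|_{j,z}\lesssim\ell_j^2\|g-g(z)\|_{j-1,z}|A|_{j-1,z}$.
\item[(d)] There are a regular grid of $N\asymp(\ell_n/\ell_j)^5$ boxes $Q_j(z_\nu)\subset Q_n(z)$ and a subordinate partition of unity $(\vartheta_\nu)$ on $Q_n(z)$ such that $|\vartheta_\nu A|_{n,z}\lesssim N^{-1}|A|_{j,z_\nu}$. In particular, $|A|_{n,z}\lesssim N^{-1}\sum_\nu|A|_{j,z_\nu}$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from Leibniz' rule and the embedding $H^3(\R^4)\subset L^\infty$, and (b) from scaling and the mean value theorem. If $z'\in Q_j(z)$, then $K_j(z'-\cdot)$ and its derivatives belong to $H^5_0(Q_{j-1}(z))$, which gives the first bound in (c) by scaling. The second follows, because the commutator is unchanged when $g$ is replaced by $g-g(z)$.

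For (d), rescale so that $Q_n(z)=Q$, and write $\ell=\ell_j$. Take the boxes contained in $Q$ with $z_\nu\in\frac12\ell^2\Z\times\ell\Z^3$, and a product partition of unity with $\|\vartheta_\nu\|_{j,z_\nu}\lesssim1$. For $\psi$ in the unit ball of $H^5_0(Q)$,
\begin{equation*}
\scal{\vartheta_\nu A,\psi}=\ell^5\big\langle A(z_\nu+\ell\,\cdot),(\vartheta_\nu\psi)(z_\nu+\ell\,\cdot)\big\rangle .
\end{equation*}
The last test function is bounded in $H_0^5(Q)$. Indeed, the derivatives of $\psi$ of order at most $2$ are bounded. Those of higher order gain at least $\ell^3$ under rescaling, while the $L^2$ norm loses only $\ell^{-5/2}$.
\end{proof}

By (d), a bound on $|A|_{j,\cdot}$ gives the same bound on $|A|_{j-1,\cdot}$. We use this without comment.

\subsection{Sizes of random fields}

Define $J$ by $\ell_{J+1}<\eps\le\ell_J$. Every random field below is continuous and is built from $\zeta_\eps$ in a translation covariant way, so it is stationary. For $0\le j\le J$, we write
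\begin{equation*}
\begin{aligned}
g&=\sS_j(r) &&\text{if }\ \big\|\,\|g\|_{j,0}\big\|_p\lesssim r,\\
A&=\oO_j(r) &&\text{if }\ \big\|\,|A|_{j,0}\big\|_p\lesssim r\quad(j<J),
\qquad\quad A=\oO_J(r)\quad\text{if }\ \|A(0)\|_p\lesssim r,
\end{aligned}
\end{equation*}
in each case for every $p<\infty$. Thus sizes at the finest scale are pointwise. Accordingly we set $\bar K_h=K_h$ for $h<J$ and $\bar K_J=K_{\ge J}$.

\begin{lem} \label{lem:sizes}
Let $n\le h\le J$, $A=\oO_h(r)$, $A'=\oO_h(r')$ and $g=\sS_n(1)$. Then $A=\oO_n(r)$, $|\E A|\lesssim r$, $gA=\oO_h(r)$, and
\begin{equation*}
A\bar K_hA'=\oO_h(\ell_h^2rr'),\qquad A\big(\bar K_h(gA')-g\bar K_hA'\big)=\oO_h(\ell_h^3\ell_n^{-1}rr').
\end{equation*}
\end{lem}

\begin{proof}
For $h<J$, combine Lemma~\ref{lem:rules} with H\"older's inequality; when $n=h$, the two terms of the commutator are bounded separately. For $h=J$, replace part (c) by Minkowski's inequality, using that $\bar K_J(z-\cdot)$ has $L^1$ norm $O(\ell_J^2)$ and vanishes outside $Q_J(z)$.
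\end{proof}

The Marcinkiewicz--Zygmund inequality states that if $p\ge2$ and the $\Xi_\nu$ are independent centred random variables in a separable Hilbert space, then
\begin{equation} \label{eq:MZ}
\Big\|\sum_\nu\Xi_\nu\Big\|_p\lesssim\Big(\sum_\nu\|\Xi_\nu\|_p^2\Big)^{1/2}
\end{equation}
with a constant depending only on $p$. (It follows from symmetrisation and the Khintchine--Kahane inequality; see \cite{LT91}.) Suppose instead that $\Xi_\nu$ is centred and is determined by $\zeta_\eps$ on a compact set $D_\nu$, and that each $D_\nu$ is within distance $\eps$, on the torus, of boundedly many others. Then \eqref{eq:MZ} still holds. Indeed, a greedy colouring splits the indices into boundedly many classes of $\eps$-separated sets, and within a class the variables are independent by Assumption~\ref{ass:noise}.

We call a field $A$ \emph{$j$-local} if $A(z)$ is determined by $\zeta_\eps$ within distance $\ell_j$ of $z$.

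\begin{lem} \label{lem:gain}
Let $n\le j\le J$. If $A$ is $j$-local and $A=\oO_j(r)$, then $A-\E A=\oO_n\big(r(\ell_j/\ell_n)^{5/2}\big)$.
\end{lem}

\begin{proof}
We may assume $n<j$. Apply \eqref{eq:MZ} to $\Xi_\nu=\vartheta_\nu(A-\E A)$ and the Hilbert norm $|\cdot|_{n,0}$. By Lemma~\ref{lem:rules}(d) there are $N$ terms of size $r/N$, so the sum has size $rN^{-1/2}$.
\end{proof}

\subsection{The linear field}

The integral of $\zeta_\eps\psi$ over a box $D$ of size $\ell_J$ has moments of order $\eps^{-5/2}\|\psi\|_{L^1(D)}\lesssim\|\psi\|_{L^2(D)}$. Hence \eqref{eq:MZ} gives, as for white noise,
\begin{equation} \label{eq:white}
\|\scal{\zeta_\eps,\psi}\|_p\lesssim\|\psi\|_{L^2}.
\end{equation}
We set $X_j=K_j\zeta_\eps$, $X^i=K_{\ge i}\zeta_\eps$ and $X=X^0$. Note that $X^i$ is $i$-local.

\begin{lem} \label{lem:linear}
For $i\le n\le J$, we have
\begin{equation} \label{eq:linear}
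X^i-X^n=\sS_n(\ell_n^{-1/2}),\qquad X^i=\oO_J(\eps^{-1/2}).
\end{equation}
Moreover, for $\eta<-\frac12$, $T,p<\infty$ and all small $\delta>0$,
\begin{equation} \label{eq:linear_sup}
\Big\|\sup_{|t|\le T}\|X(t)\|_{L^\infty}\Big\|_p\lesssim\eps^{-1/2-\delta},\qquad
\Big\|\sup_{|t|\le T}\|X_j(t)\|_{\cC^\eta}\Big\|_p\lesssim\ell_j^{\delta}\quad(j\ge0).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:white} for the derivatives of $K_j$ and Sobolev embedding, $X_j=\sS_j(\ell_j^{-1/2})$. By Minkowski's inequality, $X^J=\oO_J(\eps^{-1/2})$. Summing over $j$ gives \eqref{eq:linear}.

In \eqref{eq:linear_sup} we may take $p$ large. A union bound over $O(\ell_j^{-5})$ boxes gives $\|\sup|X_j|\|_p\lesssim\ell_j^{-1/2-5/p}$. Since $\|K_{\ge J}\|_{L^{p'}}\lesssim\eps^{2-5/p}$, H\"older's inequality gives $\|\sup|X^J|\|_p\lesssim\eps^{-1/2-5/p}$. The first bound follows.

For the second, let $(\Delta_n)_{n\ge0}$ be the Littlewood--Paley blocks in $x$. By Young's inequality,
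\begin{equation*}
\|\Delta_nK_j\|_{L^2}+\ell_j^2\|\Delta_n\partial_tK_j\|_{L^2}\lesssim\min(\ell_j^{-1/2},\ell_j\ell_n^{-3/2})\le\ell_j^{2\delta}\ell_n^{-1/2-2\delta}.
\end{equation*}
Now use \eqref{eq:white}, Bernstein's inequality in $x$, and Sobolev embedding on time intervals of length $\ell_j^2$. They give $\|\sup|\Delta_nX_j|\|_p\lesssim\ell_j^{2\delta-2/p}\ell_n^{-1/2-2\delta-3/p}$. We take $3\delta<-\eta-\frac12$ and $p\ge3/\delta$, multiply by $\ell_n^{-\eta}$ and sum over $n$.
\end{proof}

\section{Effective force and the fixed point problem} \label{sec:fixed}

This section is deterministic. Fix $\eta\in(-\frac{m+1}{2m+1},-\frac12)$. This range allows us to choose $\kappa\in(0,\frac1{24}]$ with
\begin{equation} \label{eq:kappa}
\tfrac{k-3}2+k\eta\ge4\kappa-2\qquad\text{for }0\le k\le2m+1 .
\end{equation}

\subsection{Renormalised coefficients}

The difference $v=u_\eps-X$ will solve an equation of the form
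\begin{equation} \label{eq:v}
Lv=Y+Zv+\sum_{k=0}^{2m+1}F_kv^k,\qquad v(0)=\vin,
\end{equation}
with coefficients that are continuous on $\R\times\T^3$. We call the equation \emph{cubic} if $F_k=0$ for $k\ge4$. Solutions are mild solutions. They are required to be bounded if $\vin$ is bounded, and to be $O(t^{\eta/2})$ if the equation is cubic and $\vin\in\cC^\eta$. In both cases they are unique, by Gronwall's lemma. For $j\ge0$, define
\begin{equation} \label{eq:YZ}
Y_j=Y+F_1K_{\ge j}F_0,\qquad Z_j=Z+F_1K_{\ge j}F_1+2F_2K_{\ge j}F_0,
\end{equation}
so that
\begin{equation} \label{eq:flow}
Y_j-Y_{j+1}=F_1K_jF_0,\qquad Z_j-Z_{j+1}=F_1K_jF_1+2F_2K_jF_0 .
\end{equation}
We collect these as $\bF=(F_0,\dots,F_3,(Y_j)_j,(Z_j)_j)$, and set
\begin{equation*}
\tn{\bF}_T=\sup_{j\ge0}\ \sup_{z:\,|t|\le T}\ \ell_j^\kappa\Big(\sum_{k=0}^3\ell_j^{(3-k)/2}|F_k|_{j,z}+\ell_j^{1/2}|Y_j|_{j,z}+|Z_j|_{j,z}\Big).
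\end{equation*}

\begin{thm} \label{th:deterministic}
Consider a sequence of equations \eqref{eq:v} indexed by $\eps\to0$. Let $\bF$ be a collection of distributions and $\vin\in\cC^\eta$. Suppose that for every $T$ there is an $M$ such that the following holds.
\begin{enumerate}
\item[(i)] $\tn{\bF}_T+\|\vin\|_{\cC^\eta}<M$, and $\tn{\bF^\eps-\bF}_T+\|\vin_\eps-\vin\|_{\cC^\eta}\to0$.
\item[(ii)] Unless the equation is cubic, $\|\vin_\eps\|_{L^\infty}\le M\eps^\eta$, and $|F^\eps_k|\le M\eps^{(k-3)/2-\kappa}$ for $k\ge4$ and $|t|\le T$.
\end{enumerate}
Then there are $T_*\in(0,\infty]$ and $v\in\cC([0,T_*),\cC^\eta)$, depending only on $(\bF,\vin)$, with the following properties. For each $T<T_*$, the solutions $v_\eps$ exist on $[0,T]$ for small $\eps$ and converge to $v$ in $\cC([0,T],\cC^\eta)$. If $T_*<\infty$, then $v$ is unbounded in $\cC^\eta$.
\end{thm}

\subsection{The fixed point problem}

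We first prove a local statement.

\begin{prop} \label{pr:local}
Suppose that (i) and (ii) hold for $T=1$. There is $\tau>0$, depending only on $M$, such that $v_\eps$ exists on $[0,\tau]$ for small $\eps$, and $v_\eps-e^{t\Delta}\vin_\eps$ converges in $\cC([0,\tau]\times\T^3)$.
\end{prop}

\begin{proof}
Let $\tau=\ell_n^2$, with $n\ge1$ to be chosen. Constants may depend on $M$ but not on $n$, and we drop the index $\eps$ until Step 4. For $j\ge n$ and $z=(t,x)\in[0,\tau]\times\T^3$, we abbreviate
\begin{equation*}
\ell=\ell_j,\qquad\omega=\omega_j=\ell_j+\sqrt t,\qquad r=r_j=\ell_j/\omega_j .
\end{equation*}
Then $\ell\le r\le1$ and $\ell\le\omega\le1$.

In this proof only, $K_n$ stands for $P-K_{\ge n+1}$, so that $P=\sum_{j\ge n}K_j$. This kernel is a rescaled smooth function which, for bounded times, decays rapidly in $x$ with all its derivatives. A partition of unity in $x$ therefore shows that
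\begin{equation} \label{eq:top}
\|K_nA\|_{n,z}\lesssim\ell_n^2\sup_{x'}|A|_{n-1,(t,x')}\qquad\text{if $A$ vanishes at negative times.}
\end{equation}
Let $I_j(t)=K_j(t,\cdot)*\vin$, so that $\sum_jI_j=e^{t\Delta}\vin$ for $t>0$. As $K_j(t,\cdot)$ is a bump of width $\ell$ and bounded mass, $\|I_j\|_{j,z}\lesssim\ell^\eta$. Moreover, $\|I_j\|_{j,z}=0$ unless $\omega\lesssim\ell$.

\medskip\noindent\emph{Step 1: the ansatz.}
The unknown is a sequence $w=(w_j)_{j\ge n}$, with $w_j\in C^5([-\ell_j^2,\tau]\times\T^3)$ and
\begin{equation*}
\|w\|:=\sup_{j,z}\ r^{-5/4}\omega^{-\kappa}\|w_j\|_{j,z}\le2 .
\end{equation*}
Writing $v_{<j}=\sum_{n\le i<j}v_i$, we define recursively
\begin{equation} \label{eq:ansatz}
v_n=I_n+w_n,\qquad v_j=K_jF_0+v_{<j}K_jF_1+I_j+w_j\quad(j>n).
\end{equation}
For $j>n$ we have $\|K_jF_0\|_{j,z}\lesssim\ell^{1/2-\kappa}$ and $\|K_jF_1\|_{j,z}\lesssim\ell^{1-\kappa}$, and both are summable. For all $j$ we have $\|I_j+w_j\|_{j,z}\lesssim r^{5/4}\omega^\eta$. This last sequence grows geometrically until $\ell\approx\sqrt t$ and then decays geometrically. The discrete Gronwall lemma thus gives
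\begin{equation} \label{eq:v_low}
\|v_{<j}\|_{j-1,z}\lesssim1+\sum_{i<j}r_i^{5/4}\omega_i^\eta\lesssim\omega^\eta .
\end{equation}
Inserting this into \eqref{eq:ansatz}, we find
\begin{equation} \label{eq:v_j}
\|v_j-K_jF_0\|_{j,z}\lesssim r^{2/3}\omega^\eta\ \ (j>n),\qquad
\|v_j\|_{j,z}\lesssim r^{1/3}\omega^\eta,\qquad
\|v_j-I_j\|_{j,z}\lesssim\ell^\kappa .
\end{equation}
By Lemma~\ref{lem:rules}(b), and since $\omega_i\ge\omega$ for $i<j$,
\begin{equation} \label{eq:v_osc}
\|v_{<j}-v_{<j}(z)\|_{j-1,z}\lesssim\sum_{i<j}\frac{\ell}{\ell_i}\,r_i^{1/3}\omega_i^\eta\lesssim r^{1/3}\omega^\eta .
\end{equation}
By the last bound in \eqref{eq:v_j}, the sum $v=\sum_jv_j$ differs from $e^{t\Delta}\vin$ by a continuous function of size $O(1)$.

\medskip\noindent\emph{Step 2: the force.}
For $j>n$, the effective force at scale $\ell_j$ is
\begin{equation*}
G_j=(F_0+Y_j)+(F_1+Z_j)v_{<j}+F_2v_{<j}^2+F_3v_{<j}^3 .
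\end{equation*}
By \eqref{eq:v_low} and \eqref{eq:kappa}, it satisfies the crude bound $|G_j|_{j-1,z}\lesssim\ell^{2\kappa-2}$. From \eqref{eq:flow} and \eqref{eq:ansatz} we get the identity
\begin{equation} \label{eq:key}
\begin{split}
G_{j+1}-G_j={}&F_1(I_j+w_j)+2F_2v_{<j}(v_j-K_jF_0)+F_2v_j^2\\
&+F_3\big((v_{<j}+v_j)^3-v_{<j}^3\big)+Z_{j+1}v_j .
\end{split}
\end{equation}
We estimate each term by Lemma~\ref{lem:rules}(a) and Step 1, substitute $\ell=r\omega$, and use \eqref{eq:kappa}:
\begin{equation*}
|G_{j+1}-G_j|_{j,z}\lesssim\ell^{-\kappa}\big(\ell^{-1}r^{5/4}\omega^\eta+\ell^{-1/2}r^{2/3}\omega^{2\eta}+r^{1/3}\omega^{3\eta}\big)\lesssim r^{1/6-\kappa}\omega^{3\kappa-2}\le\ell^\kappa\omega^{\kappa-2}.
\end{equation*}

Let $\sigma_j(t)=\sigma(t/\ell_j^2)$, where $\sigma$ is smooth, zero on $(-\infty,0]$ and one on $[1,\infty)$. Put
\begin{equation*}
E_j=\sigma_{j+1}G_{j+1}-\sigma_jG_j=\sigma_j(G_{j+1}-G_j)+(\sigma_{j+1}-\sigma_j)G_{j+1}.
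\end{equation*}
The last term vanishes on $Q_j(z)$ unless $\omega\lesssim\ell$, and in that case the crude bound suffices. So $|E_j|_{j,z}\lesssim\ell^\kappa\omega^{\kappa-2}$, and $E_j$ vanishes at negative times. Since $t^{\kappa/2-1}$ is integrable at $0$, averaging this bound by Lemma~\ref{lem:rules}(d) gives
\begin{equation} \label{eq:R}
|E_i|_{j-1,z}\lesssim\ell_i^\kappa\omega_j^{\kappa-2}\quad(i\ge j),\qquad\text{hence}\qquad
\Big|\sum_{i\ge j}E_i\Big|_{j-1,z}\lesssim\omega^{2\kappa-2}.
\end{equation}

The higher powers are collected in $\eE=\one_{t>0}\sum_{k\ge4}F_kv^k$. If the equation is not cubic, then $|v|\lesssim(\eps+\sqrt t)^\eta$ by (ii) and Step 1. So \eqref{eq:kappa} gives
\begin{equation} \label{eq:high}
|\eE|\lesssim\sum_{k\ge4}\eps^{(k-3)/2-\kappa}(\eps+\sqrt t)^{k\eta}\lesssim\eps^\kappa t^{\kappa-1},\qquad\text{hence}\qquad|\eE|_{j-1,z}\lesssim\eps^\kappa\omega^{2\kappa-2}.
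\end{equation}
We define the total force by
\begin{equation} \label{eq:H}
H=\sigma_jG_j+\sum_{i\ge j}E_i+\eE,
\end{equation}
which does not depend on $j>n$. Let $j\to\infty$. Then $Y_j\to Y$ and $Z_j\to Z$ uniformly, $v_{<j}\to v$ for $t>0$, and $|v_{<j}|^3\lesssim t^{3\eta/2}$, which is integrable. By dominated convergence, $H$ equals $\one_{t>0}$ times the right-hand side of \eqref{eq:v}.

\medskip\noindent\emph{Step 3: contraction.}
Set $(\Gamma w)_n=K_nH$ and $(\Gamma w)_j=K_jH-K_jF_0-v_{<j}K_jF_1$ for $j>n$. If $\Gamma w=w$, then $v_j=I_j+K_jH$ for every $j$, so $v=e^{t\Delta}\vin+P*H$ solves \eqref{eq:v}. For $j>n$,
\begin{equation*}
\begin{split}
(\Gamma w)_j={}&\big[K_j(v_{<j}F_1)-v_{<j}K_jF_1\big]+K_j\big[Y_j+Z_jv_{<j}+F_2v_{<j}^2+F_3v_{<j}^3\big]\\
&+K_j\Big[(\sigma_j-1)G_j+\sum_{i\ge j}E_i+\eE\Big].
\end{split}
\end{equation*}
We apply Lemma~\ref{lem:rules}(c). For the first bracket we use \eqref{eq:v_osc}, and for the second \eqref{eq:v_low}. For the third we use \eqref{eq:R}, \eqref{eq:high} and the crude bound, noting that $\sigma_j=1$ on $Q_{j-1}(z)$ unless $\omega\lesssim\ell$. With \eqref{eq:kappa} and $\kappa\le\frac1{24}$, this gives
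\begin{equation} \label{eq:Gamma}
\begin{split}
\|(\Gamma w)_j\|_{j,z}&\lesssim\ell^{1-\kappa}r^{1/3}\omega^\eta+\ell^{3/2-\kappa}\omega^{2\eta}+\ell^{2-\kappa}\omega^{3\eta}+\ell^2\omega^{2\kappa-2}\\
&\lesssim r^{4/3-\kappa}\omega^{2\kappa}\le\ell^\kappa\cdot r^{5/4}\omega^\kappa .
\end{split}
\end{equation}
The same bound holds for $j=n$, by \eqref{eq:top} and \eqref{eq:H} with $j=n+1$. Thus $\|\Gamma w\|\lesssim\ell_n^\kappa$ whenever $\|w\|\le2$.

Each $v_j$ is affine in $w$. Hence, for $\|w\|,\|w'\|\le1$, the map $s\mapsto\Gamma(w+sw')$ is a polynomial of degree at most $2m+1$. It is $O(\ell_n^\kappa)$ on $[-1,1]$, and so its derivative at $0$ is $O(\ell_n^\kappa)$ as well. We can therefore fix $n$, depending only on $M$, so that $\Gamma$ maps the unit ball to itself with Lipschitz constant $\frac12$.

\medskip\noindent\emph{Step 4: convergence.}
The relations \eqref{eq:flow} pass to the limit. So the same formulae, with data $(\bF,\vin)$ and $\eE=0$, define a contraction $\Gamma^0$ which obeys the same bounds. Let $w^0$ and $w^\eps$ be the fixed points of $\Gamma^0$ and $\Gamma^\eps$.

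For fixed $w$, each $v_j$ and each $E_j$ arises from the data by finitely many products and convolutions, so it converges as $\eps\to0$. By \eqref{eq:R} and \eqref{eq:high}, each component of $\Gamma^\eps w$ converges to that of $\Gamma^0w$. The spare factor $\ell^\kappa$ in \eqref{eq:Gamma} turns this into convergence in norm. Therefore
\begin{equation*}
\|w^\eps-w^0\|\le2\|\Gamma^\eps w^0-\Gamma^0w^0\|\to0 .
\end{equation*}
Every term of $v_\eps-e^{t\Delta}\vin_\eps=\sum_j(v_j-I_j)$ now converges uniformly, and the terms are $O(\ell_j^\kappa)$ by \eqref{eq:v_j}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:deterministic}]
Let $T_*$ be the supremum of those $T$ for which $v_\eps$ exists on $[0,T]$ for small $\eps$, converges in $\cC([0,T],\cC^\eta)$, and satisfies $\limsup_\eps\|v_\eps(t)\|_{L^\infty}<\infty$ for each $t\in(0,T]$. By Proposition~\ref{pr:local}, $T_*>0$. Suppose that $T_*<\infty$ and that the limit $v$ is bounded in $\cC^\eta$. Then the proposition applies from every starting time $s\in(0,T_*)$ with one and the same $M$. Taking $s>T_*-\tau$ contradicts the definition of $T_*$.

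Two sequences with the same $(\bF,\vin)$ can be interlaced into one, to which the above applies. Hence they have the same $T_*$ and $v$.
\end{proof}

\section{Bounds on the renormalised coefficients} \label{sec:bounds}

We treat \eqref{eq:approx} and \eqref{eq:macro} together, as instances of
\begin{equation} \label{eq:general}
Lu=f(u)+cu+\zeta_\eps,\qquad f(y)=\eps^{-3/2}U(\eps^{1/2}y),
\end{equation}
where the polynomial $U$ and the constant $c$ depend on $\eps$. We have $LX=\zeta_\eps-\tilde\zeta$, where $\tilde\zeta$ is the convolution of $\zeta_\eps$ with the smooth, compactly supported function $L(P-K)$. So $v=u-X$ solves \eqref{eq:v} with
\begin{equation} \label{eq:coefficients}
F_k=f^{(k)}(X)/k!,\qquad Y=cX+\tilde\zeta,\qquad Z=c,
\end{equation}
and $Y_j,Z_j$ are given by \eqref{eq:YZ}.

\begin{assumption} \label{ass:general}
$U$ is odd, has degree at most $2m+1$, and has coefficients bounded uniformly in $\eps$. Moreover $\E F_1=0$, and
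\begin{equation*}
\lambda_\eps:=-\E F_3\to\lambda,\qquad\fm_\eps:=\E Z_0=c+\E\big(F_1KF_1+2F_2KF_0\big)\to\fm .
\end{equation*}
\end{assumption}

The main result of this section is the following.

\begin{thm} \label{th:bounds}
Under Assumptions~\ref{ass:noise} and~\ref{ass:general}, for every $p<\infty$, $j\ge0$ and $k\le3$,
\begin{equation*}
\big\|\,|F_k|_{j,0}\big\|_p\lesssim\ell_j^{(k-3)/2},\qquad
\big\|\,|Y_j|_{j,0}\big\|_p\lesssim(1+j)\ell_j^{-1/2},\qquad
\big\|\,|Z_j|_{j,0}\big\|_p\lesssim1+j .
\end{equation*}
\end{thm}

\subsection{Summation over scales}

In each application of the next lemma, $A^0$ is a functional of $X$, and $A^i$ is the same functional of $X^i$.

\begin{lem} \label{lem:sum}
Let $0\le\gamma<\frac52$ and $h\le J$. For $0\le i\le h$, let $A^i$ be an $i$-local field. Suppose that
\begin{equation*}
A^h=\oO_h(r\ell_h^{-\gamma}),\qquad A^i-A^n=\oO_n(r\ell_n^{-\gamma})\quad\text{for all }i\le n\le h .
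\end{equation*}
Then $A^i-\E A^0=\oO_n(r\ell_n^{-\gamma})$ for all $i\le n\le h$.
\end{lem}

\begin{proof}
Let $D^j=A^j-A^{j+1}$ for $j<h$, and $D^h=A^h$. Then
\begin{equation} \label{eq:telescope}
A^i-\E A^0=(A^i-A^n)-\E(A^0-A^n)+\sum_{j=n}^h(D^j-\E D^j).
\end{equation}
The first two terms are $\oO_n(r\ell_n^{-\gamma})$ by hypothesis. The field $D^j$ is $j$-local and is $\oO_j(r\ell_j^{-\gamma})$. So Lemma~\ref{lem:gain} gives
\begin{equation} \label{eq:tail}
D^j-\E D^j=\oO_n\big(r\ell_n^{-\gamma}(\ell_j/\ell_n)^{5/2-\gamma}\big),
\end{equation}
which is summable over $j\ge n$.
\end{proof}

\subsection{Values of the renormalisation constants} \label{sec:values}

Before applying the lemma, we check that both equations satisfy Assumption~\ref{ass:general}. In \eqref{eq:approx} we use a mollifier supported in $|z|<\frac12$, so that $\xi_\eps$ is the rescaling of a noise as in Assumption~\ref{ass:noise}. The usual choice of constant is
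\begin{equation} \label{eq:standard_constant}
C_\eps=3\lambda\,\E X(0)^2-18\lambda^2\int K(z)\big(\E X(z)X(0)\big)^2dz .
\end{equation}
With $f(y)=-\lambda(y^3-3y\,\E X(0)^2)$, Wick's formula gives $\lambda_\eps=\lambda$ and $\fm_\eps=\fm$. The coefficients of $U$ are bounded by \eqref{eq:linear}. For \eqref{eq:macro} we take
\begin{equation*}
U(y)=-V_\theta'(y)+y\,\E V_\theta''(\eps^{1/2}X),\qquad c=-\eps^{-1}\E V_\theta''(\eps^{1/2}X).
\end{equation*}
Then $\E F_1=0$, and it remains to compute $\lambda_\eps$ and $\fm_\eps$.

\begin{prop} \label{pr:constants}
There is a constant $\fm_*$ such that, for $\theta=O(\eps|\log\eps|)$,
\begin{equation*}
\lambda_\eps=\ha_1+O(\eps|\log\eps|),\qquad
\fm_\eps=-\frac{\ha_0'\theta}{\eps}+\frac{3\ha_1^2}{32\pi^2}|\log\eps|+\fm_*+o(1).
\end{equation*}
\end{prop}

\begin{proof}
We use microscopic variables. Let $P_\eps(z)=\chi(\eps z)P(z)$ and $\Psi_\eps=P_\eps*\zeta$ on the whole space, so that $P_1=K$ and $\Psi_0=\Psi$. The $n$-point cumulants of the noise are bounded, and by independence they vanish on configurations of diameter larger than $n$. For small $\eps$ they are therefore the same for $\zeta$ and for its periodic version in the region $|z|\le\frac1{5\eps}$. So we may replace $\eps^{1/2}X(\eps z)$ by $\Psi_\eps(z)$ in the expectations below.

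Let $\fc^\eps_{k,l}(z)$ be the joint cumulant of $k$ copies of $\Psi_\eps(z)$ and $l$ copies of $\Psi_\eps(0)$, and write $\scal z=1+|z|$. The kernel $P\lesssim|z|^{-3}$ is locally integrable, so for $k,l\ge1$,
\begin{equation} \label{eq:cumulants}
|\fc^\eps_{k,l}(z)|\lesssim\int\scal{z-y}^{-3k}\scal y^{-3l}dy\lesssim
\begin{cases}\scal z^{-1}&\text{if }k=l=1,\\ \scal z^{-3}&\text{otherwise.}\end{cases}
\end{equation}
By dominated convergence, $\fc^\eps_{k,l}(z)\to\fc^0_{k,l}(z)$. In the same way, $\fc^\eps_{k,0}-\fc^0_{k,0}=O(\eps^{3k-5})$ for $k\ge2$.

We need the covariance more precisely. It equals $\varrho*\Sigma_\eps$, where $\Sigma_\eps(z)=\int P_\eps(z+y)P_\eps(y)dy$. The function $\Sigma_0(t,x)=\frac12\int_{|t|}^\infty P(s,x)ds$ is homogeneous of degree $-1$ and locally Lipschitz away from the origin. The difference $q=\Sigma_0-\Sigma_1$ is bounded and Lipschitz, because $P-K$ and its first derivatives lie in $L^2\cap L^\infty$, while $P,K\in L^1+L^2$. By scaling, $\Sigma_\eps(z)=\Sigma_0(z)-\eps q(\eps z)$. Hence
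\begin{equation} \label{eq:covariance}
\fc^\eps_{1,1}(z)=\varrho*\Sigma_0(z)-\eps q(\eps z)+O(\eps^2).
\end{equation}
Taking $z=0$, we see that $\E W(\Psi_\eps)=\E W(\Psi)-\frac12\eps q(0)\E W''(\Psi)+O(\eps^2)$ for polynomials $W$. This gives the claim about $\lambda_\eps$, and also
\begin{equation} \label{eq:c}
c=-\eps^{-1}\ha_0'\theta+3\ha_1q(0)+o(1).
\end{equation}

We turn to
\begin{equation*}
\fm_\eps-c=\int P_\eps(z)\,\E\big[U'(\Psi_\eps(z))U'(\Psi_\eps(0))+U''(\Psi_\eps(z))U(\Psi_\eps(0))\big]dz .
\end{equation*}
The polynomial $\bar U(x)=\E U(x+\Psi_\eps(0))=-\lambda_\eps x^3+O(x^5)$ has convergent coefficients. By the definition of cumulants through formal generating functions, the expectation in the integral equals
\begin{equation*}
\exp\Big(\sum_{k,l\ge1}\frac{\fc^\eps_{k,l}(z)}{k!\,l!}\partial_x^k\partial_y^l\Big)\big[\bar U'(x)\bar U'(y)+\bar U''(x)\bar U(y)\big]\Big|_{x=y=0}.
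\end{equation*}
The bracket starts with $9\lambda_\eps^2x^2y^2+6\lambda_\eps^2xy^3$. By \eqref{eq:cumulants}, the expression is therefore $18\lambda_\eps^2\fc^\eps_{1,1}(z)^2$ plus a remainder which is $O(\scal z^{-3})$ and converges pointwise. Since $P\scal z^{-3}$ is integrable, the integral of the remainder converges.

For $t>1$ and $|z|\le\eps^{-1}$, \eqref{eq:covariance} gives $\fc^\eps_{1,1}=\Sigma_\eps+O(|z|^{-2})$, so $(\fc^\eps_{1,1})^2=\Sigma_\eps^2+O(|z|^{-3})$. Write $\simeq$ for equality up to a term that converges as $\eps\to0$. Dominated convergence and scaling give
\begin{equation*}
\int P_\eps(\fc^\eps_{1,1})^2\simeq\int_{t>1}P_\eps\Sigma_\eps^2=\int_{t>\eps^2}K\Sigma_1^2\simeq\int_{\eps^2<t<1}P\Sigma_0^2 .
\end{equation*}
In the last step, $K\Sigma_1^2-P\Sigma_0^2$ is integrable over $0<t<1$, being $O(|z|^{-4})$ near the origin and $O(P)$ elsewhere. Finally, a Gaussian integration gives
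\begin{equation*}
\int_{\R^3}P\Sigma_0^2\,dx=\frac1{4(4\pi)^3}\int_t^\infty\!\!\int_t^\infty\frac{ds\,ds'}{(ts+ts'+ss')^{3/2}}=\frac1{384\pi^2t}.
\end{equation*}
Thus $\fm_\eps-c\simeq\frac{3\ha_1^2}{32\pi^2}|\log\eps|$. None of the limits taken above depends on how $\theta$ tends to $0$, so \eqref{eq:c} completes the proof.
\end{proof}

\subsection{First order bounds}

Let $F^i_k=f^{(k)}(X^i)/k!$, which is $i$-local. For $i\le n\le J$, Taylor's formula reads
\begin{equation} \label{eq:taylor}
F^i_k=\sum_{s\ge0}\binom{k+s}{k}g^sF^n_{k+s},\qquad g=X^i-X^n=\sS_n(\ell_n^{-1/2}).
\end{equation}

\begin{prop} \label{pr:first}
For $i\le n\le J$ and all $k\ge0$, we have $F^i_k=\oO_n(\ell_n^{(k-3)/2})$ and $X^i=\oO_n(\ell_n^{-1/2})$.
\end{prop}

\begin{proof}
The bound on $X^i$ follows from \eqref{eq:linear} and Lemma~\ref{lem:sum}. By \eqref{eq:linear}, $\eps^{1/2}X^i(0)$ has bounded moments, so
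\begin{equation} \label{eq:pointwise}
F^i_k=\eps^{(k-3)/2}U^{(k)}(\eps^{1/2}X^i)/k!=\oO_J(\eps^{(k-3)/2}).
\end{equation}
This proves the claim for $k\ge3$. We treat $k=2,1,0$ in turn. By \eqref{eq:taylor} and the claim for larger $k$, we have $F^i_k-F^n_k=\oO_n(\ell_n^{(k-3)/2})$. Also $\E F^0_k=0$, by symmetry for $k=0,2$ and by assumption for $k=1$. Lemma~\ref{lem:sum}, with $h=J$, $r=1$ and $\gamma=\frac{3-k}2$, gives the claim.
\end{proof}

\subsection{Second order bounds}

For $i\le h\le J$, consider the $i$-local fields
\begin{equation*}
\dot Z^i_h=F^i_1\bar K_hF^i_1+2F^i_2\bar K_hF^i_0,\qquad
\dot Y^i_h=F^i_1\bar K_hF^i_0-\beta_hX^i,\qquad\text{where }\beta_h=\E\dot Z^0_h .
\end{equation*}

\begin{prop} \label{pr:second}
For $i\le n\le h\le J$, we have $|\beta_h|\lesssim1$ and
\begin{equation*}
\dot Z^i_h-\beta_h=\oO_n(\ell_h^{1/2}\ell_n^{-1/2}),\qquad\dot Y^i_h=\oO_n(\ell_h^{1/2}\ell_n^{-1}).
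\end{equation*}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:sizes} and Proposition~\ref{pr:first}, $\dot Z^i_h=\oO_h(1)$. Hence $|\beta_h|\lesssim1$, and likewise $\dot Y^i_h=\oO_h(\ell_h^{-1/2})$. By \eqref{eq:taylor}, $F^i_k\bar K_hF^i_l$ is a linear combination of the terms
\begin{equation} \label{eq:terms}
g^sF^n_{k+s}\bar K_h\big(g^{s'}F^n_{l+s'}\big)=\oO_h\Big(\ell_h^{(k+l-2)/2}(\ell_h/\ell_n)^{(s+s')/2}\Big),
\end{equation}
where the bound comes from the same two results. Thus each factor $g$ gains $(\ell_h/\ell_n)^{1/2}$.

In $\dot Z^i_h-\dot Z^n_h$ we have $k+l=2$ and $s+s'\ge1$, so this difference is $\oO_n(\ell_h^{1/2}\ell_n^{-1/2})$. Lemma~\ref{lem:sum}, with $r=\ell_h^{1/2}$ and $\gamma=\frac12$, gives the first bound.

In $\dot Y^i_h-\dot Y^n_h$ we have $k+l=1$, so the terms with $s+s'\ge2$ are $\oO_n(\ell_h^{1/2}\ell_n^{-1})$. The terms linear in $g$ add up to
\begin{equation*}
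F^n_1\bar K_h(gF^n_1)+2gF^n_2\bar K_hF^n_0-\beta_hg
=g\,(\dot Z^n_h-\beta_h)+F^n_1\big(\bar K_h(gF^n_1)-g\bar K_hF^n_1\big).
\end{equation*}
The first term on the right is $\oO_n(\ell_h^{1/2}\ell_n^{-1})$ by the bound just proved. The second is $\oO_h(\ell_h\ell_n^{-3/2})$ by Lemma~\ref{lem:sizes}, which is smaller. Since $\dot Y^0_h$ is odd in the noise, its mean vanishes. Lemma~\ref{lem:sum}, with $r=\ell_h^{1/2}$ and $\gamma=1$, gives the second bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:bounds}]
We have $\fm_\eps=c+\sum_{h\le J}\beta_h$. For $j\le J$, it follows that
\begin{equation} \label{eq:series}
Z_j=\Big(\fm_\eps-\sum_{h<j}\beta_h\Big)+\sum_{h=j}^J(\dot Z^0_h-\beta_h),\qquad
Y_j=\tilde\zeta+\Big(\fm_\eps-\sum_{h<j}\beta_h\Big)X+\sum_{h=j}^J\dot Y^0_h .
\end{equation}
Here $\tilde\zeta=\oO_J(1)$ by \eqref{eq:white}, so Propositions~\ref{pr:first} and~\ref{pr:second} give the claim.

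For $j>J$, pointwise bounds suffice. We have $|c|\lesssim1+J$ and $\|K_{\ge j}\|_{L^1}\lesssim\eps^2$. By \eqref{eq:pointwise}, the moments of $F_k(0)$, $Y_j(0)$ and $Z_j(0)$ are then of order $\eps^{(k-3)/2}$, $(1+J)\eps^{-1/2}$ and $1+J$ respectively. Since $\ell_j<\eps$, Lemma~\ref{lem:rules}(a) concludes.
\end{proof}

\section{Identification of the limit} \label{sec:limit}

We say that the noises are \emph{coupled} to a white noise $\xi$ if they live on the same probability space and $\scal{\zeta_\eps,\psi}\to\scal{\xi,\psi}$ in probability for every test function $\psi$. We first show that the coefficients then converge. No new estimate is required.

\begin{thm} \label{th:coefficients}
Suppose that Assumptions~\ref{ass:noise} and~\ref{ass:general} hold and that the noises are coupled to $\xi$. Then, for every $T$, the field $X$ converges in probability in $\cC([-T,T],\cC^\eta)$, and $\bF^\eps$ converges in probability for $\tn{\cdot}_T$. The limits depend only on $\xi$, $\lambda$ and $\fm$.
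\end{thm}

\begin{proof}
By \eqref{eq:white} and Sobolev embedding, $\tilde\zeta$ and each $X_j$ converge in $L^p(\Omega;C^5_{\mathrm{loc}})$ for every $p$. Together with \eqref{eq:linear_sup}, this gives $X\to K\xi$ in $L^p(\Omega;\cC([-T,T],\cC^\eta))$. In the rest of the proof, ``converges'' means: converges in $L^p(\Omega;H^{-5}_{\mathrm{loc}})$ for every $p$, to a limit which depends only on $\xi,\lambda,\fm$.

We show by downward induction on $k$ that each $F^i_k$ converges. For $k\ge4$ the limit is $0$, by \eqref{eq:pointwise}. For $k\le3$, \eqref{eq:telescope} with $n=i$ reads
\begin{equation*}
F^i_k=\E F_k-\sum_{j<i}\E D^j+\sum_{j=i}^J(D^j-\E D^j),\qquad
D^j=\sum_{s\ge1}\binom{k+s}{k}(X_j)^sF^{j+1}_{k+s}\quad(j<J).
\end{equation*}
Here $\E F_k$ is $0$ or $-\lambda_\eps$. For fixed $j$, the field $D^j$ converges by the induction hypothesis. By \eqref{eq:tail}, $D^j-\E D^j=\oO_0(\ell_j)$ for all $j\le J$. So $F^i_k$ converges, by dominated convergence of the series.

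For fixed $h$, the fields $K_hF_0$ and $K_hF_1$ now converge in $L^p(\Omega;C^5_{\mathrm{loc}})$. Hence $\dot Z^0_h$, $\beta_h$ and $\dot Y^0_h$ converge. By Proposition~\ref{pr:second} and dominated convergence in \eqref{eq:series}, so do $Y_j$ and $Z_j$ for each $j$.

It remains to take the supremum over $j$. Each box $Q_j(z)$ with $|t|\le T$ lies in one of $O(\ell_j^{-5})$ fixed boxes of size $\ell_{j-1}$. By Theorem~\ref{th:bounds} and a union bound, the $j$-th term of $\tn{\bF^\eps}_T$ has $L^p$ norm $O((1+j)\ell_j^{\kappa-5/p})$. This is summable for $p>5/\kappa$, so the convergence of each term implies convergence for $\tn{\cdot}_T$.
\end{proof}

We can now state and prove the precise form of Theorem~\ref{th:loose}.

\begin{thm} \label{th:limit}
Let Assumptions~\ref{ass:noise} and~\ref{ass:potential} hold, and let $\eta\in(-\frac{m+1}{2m+1},-\frac12)$. Let $u_\eps$ solve \eqref{eq:macro} with continuous initial data $\phi_0^{(\eps)}$ such that
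\begin{equation} \label{eq:data}
\phi_0^{(\eps)}\to\phi_0\ \text{ in }\cC^\eta,\qquad\sup_\eps\eps^{-\eta}\|\phi_0^{(\eps)}\|_{L^\infty}<\infty .
\end{equation}
Let $\theta=a\eps|\log\eps|+b\eps+o(\eps)$, with $a=3\ha_1^2/(32\pi^2\ha_0')$. Let $\Phi$ be the member of the $\Phi^4_3(\ha_1)$ family with $\fm=\fm_*-\ha_0'b$ and initial datum $\phi_0$.

Then, for every $T$, the solution $u_\eps$ exists on $[0,T]$ with probability tending to $1$, and $u_\eps\to\Phi$ in law in $\cC([0,T],\cC^\eta)$. If the noises are coupled to the white noise driving $\Phi$, the convergence holds in probability.
\end{thm}

\begin{proof}
Suppose first that the noises are coupled. By Proposition~\ref{pr:constants}, Assumption~\ref{ass:general} holds with $\lambda=\ha_1$ and the stated $\fm$. By \eqref{eq:linear_sup}, the quantities
\begin{equation*}
\eps^{-\eta}\|X(0,\cdot)\|_{L^\infty}\qquad\text{and}\qquad\eps^{\kappa-(k-3)/2}\sup_{|t|\le T}\|F_k(t)\|_{L^\infty}\quad(k\ge4)
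\end{equation*}
tend to $0$ in probability. Any sequence $\eps\to0$ has a subsequence along which these limits, and those of Theorem~\ref{th:coefficients}, hold almost surely for all $T$. Along it, Theorem~\ref{th:deterministic} applies almost surely, with $\vin_\eps=\phi_0^{(\eps)}-X(0,\cdot)$. So $u_\eps=X+v_\eps$ converges to $K\xi+v$ on $[0,T_*)$, where $v$ and $T_*$ depend only on $\xi,\lambda,\fm$ and $\phi_0$.

By Section~\ref{sec:values}, the same argument applies to the cubic equations \eqref{eq:approx}, with the same $\xi,\lambda,\fm$ and $\phi_0$. Their solutions therefore have the same limit, which is $\Phi$ by definition. Since $\Phi$ does not explode, $T_*=\infty$. As the initial sequence was arbitrary, $u_\eps\to\Phi$ in probability.

In general, the variance of $\scal{\zeta_\eps,\psi}$ tends to $\|\psi\|_{L^2}^2$, because $\int\varrho=1$. Its $n$-th cumulant is $O(\eps^{5(n-2)/2})$, because the cumulants of $\zeta$ are bounded and of finite range. So the finite-dimensional distributions of $\zeta_\eps$ converge to those of white noise. Along any sequence $\eps\to0$, we apply Skorokhod's theorem to the values of the noise on a countable dense set of test functions. These values determine $\zeta_\eps$, and by \eqref{eq:white} we obtain a coupling. Convergence in law follows.
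\end{proof}

\begin{rmk}
Theorem~\ref{th:limit} contains the main theorem of \cite{SX18}. There $\eta$ lies in the smaller interval $(-\frac{2m+2}{4m+3},-\frac12)$, and the initial data converge in the weighted spaces $\cC^{\gamma,\eta}_\eps$ of \cite{HX18}, which implies \eqref{eq:data}. Convergence in probability, as stated there, presupposes a coupling, and we obtain it for every coupling. If one knows only that $\theta=a\eps|\log\eps|+O(\eps)$, the theorem applies along subsequences. The laws of $u_\eps$ are then relatively compact, and all limit points belong to the $\Phi^4_3(\ha_1)$ family.
\end{rmk}

\begin{rmk}
In the moment bounds, symmetry was used only to see that $F_0$, $F_2$ and $\dot Y^0_h$ are centred. Without it, the mean of $\dot Y^0_h$ could be as large as $\ell_h^{-1/2}$. This corresponds to the divergence of order $\eps^{-1/2}$ for asymmetric models which is discussed in \cite{HX18,SX18}.
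\end{rmk}

\end{document}
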